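\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\ext}{\pi_E^{\mathrm{ext}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}

\begin{document}

\title{Sharper bounds for extremal primes of elliptic curves without complex multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $E/\Q$ be an elliptic curve without complex multiplication. A prime $p$ of good reduction is \emph{extremal} if $a_p(E)=\pm[2\sqrt p]$. David, Gafni, Malik, Prabhu and Turnage-Butterbaugh showed that there are $O_E(\sqrt x)$ extremal primes up to $x$, assuming the Generalized Riemann Hypothesis for the symmetric power $L$-functions of $E$. Assuming it for the even powers only, we prove that the sum of $(\log p)/\sqrt p$ over the extremal primes $p\le x$ is $O_E(\log x)$. This implies their bound, and improves it by a factor $\log x$ on average over $x$. In particular, the integers that occur as extremal traces have logarithmic density zero. Our estimate holds more generally for the primes whose trace is within $p^\eta$ of the Hasse bound when $\eta<1/6$, and we show under GRH that it fails when $\eta>1/6$. Unconditionally, we record the bound $O_E(x^{3/4})$, and we obtain the exponent $5/8$ outside a set of $O(x^{5/8})$ $j$-invariants.
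\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over $\Q$ of conductor $N_E$. For a prime $p\nmid N_E$, put $a_p(E)=p+1-\#E(\F_p)$. By Hasse's theorem we may write
\[
a_p(E)=2\sqrt p\cos\theta_p,\qquad \theta_p\in[0,\pi].
\]
The limiting distribution of these angles is known.

\begin{thm}[Sato-Tate conjecture; see \cite{BGHT}]\label{ST}
If $E$ does not have complex multiplication, then the angles $\theta_p$ are equidistributed in $[0,\pi]$ for the measure $d\mu_{ST}=\frac2\pi\sin^2\theta\,d\theta$.
\end{thm}

This paper concerns the two ends of the distribution. A prime $p\nmid N_E$ is called \emph{extremal} if $|a_p(E)|=[2\sqrt p]$, where $[y]$ is the integer part of $y$. We write $\ext(x)$ for the number of extremal primes $p\le x$, counting both signs. For a non-CM curve, a conjecture of James \emph{et al.} \cite{JTTWZ}, in the form given by James and Pollack \cite{JP}, predicts that each sign contributes
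\begin{equation}\label{conj}
\left(\frac{8}{3\pi}+o(1)\right)\frac{x^{1/4}}{\log x}
\end{equation}
primes to $\ext(x)$. Giberson and James \cite{GJ} proved this on average over $E$. For CM curves the order of magnitude is $x^{3/4}/\log x$, and the asymptotic formula is a theorem \cite{JP}.

Upper bounds for a single non-CM curve have come from the symmetric power $L$-functions
\[
L(s,\Sym^n(E))=\prod_{p\mid N_E}L_p(s,\Sym^n(E))\prod_{p\nmid N_E}\prod_{j=0}^n\left(1-\frac{e^{i(n-2j)\theta_p}}{p^s}\right)^{-1},
\]
where $L(s,\Sym^0(E))=\zeta(s)$. By the work of Newton and Thorne \cite{NT}, for $n\ge1$ these functions are entire and satisfy the expected functional equation (see Appendix \ref{A2}). Assuming the Generalized Riemann Hypothesis (GRH) for all of them, David, Gafni, Malik, Prabhu and Turnage-Butterbaugh \cite[Theorem 1.2]{DGMPT} refined a method of Rouse and Thorner \cite{RT} to prove that
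\begin{equation}\label{old}
\#\{x<p\le 2x\;:\;a_p(E)=[2\sqrt p]\}\ll_E x^{1/2}.
\end{equation}
Without GRH, Gafni, Thorner and Wong \cite[Theorem 1.2]{GTW} obtained the bound $O_E(x(\log\log x)^2/(\log x)^2)$. We know of no published improvement of either estimate. The related congruence $a_p(E)\equiv[2\sqrt p]\pmod\ell$ was studied by Malik and Prabhu \cite{MP}.

Our main result strengthens \eqref{old}, and applies to a larger set of primes. For $0\le\eta<1/2$, let
\[
\Ex_\eta=\{p\nmid N_E\;:\;2\sqrt p-|a_p(E)|\le p^\eta\}.
\]
Since $2\sqrt p$ is irrational, $\Ex_0$ is exactly the set of extremal primes.

\begin{thm}\label{main}
Let $E$ be a non-CM elliptic curve over $\Q$, and assume GRH for $L(s,\Sym^n(E))$ for every even $n\ge0$. Let $0\le\eta<1/6$. Then, for $x\ge3$,
\begin{equation}\label{main-sum}
\sum_{\substack{p\le x\\ p\in\Ex_\eta}}\frac{\log p}{\sqrt p}\ll_\eta \log x+(\log N_E)\log\log x.
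\end{equation}
Moreover,
\begin{equation}\label{main-count}
\limsup_{x\to\infty}\frac{\#\{p\le x\;:\;p\in\Ex_\eta\}}{\sqrt x}\le\frac16.
\end{equation}
\end{thm}

The bound \eqref{old} allows each dyadic interval to contribute $O_E(\log x)$ to the sum in \eqref{main-sum}, for a total of $O_E((\log x)^2)$. Theorem \ref{main} says that all the dyadic intervals together contribute $O_E(\log x)$. This has the following consequences.

\begin{cor}\label{cor}
Under the hypotheses of Theorem \ref{main}, the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $\ext(x)\ll_E\sqrt x/\log x$ on logarithmic average. That is, for $X\ge3$,
\[
\frac1{\log X}\int_2^X\frac{\ext(x)}{\sqrt x/\log x}\,\frac{dx}{x}\ll_E1.
\]
\item If $\Psi(x)\to\infty$, however slowly, then $\ext(x)\le\Psi(x)\sqrt x/\log x$ for all $x$ outside a set of logarithmic density zero.
\item The set $\mathcal T=\{|a_p(E)|:p\text{ extremal}\}$ has logarithmic density zero in the positive integers. More precisely, $\sum_{a\in\mathcal T,\,a\le A}1/a\ll_E\log\log A$ for $A\ge3$.
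\end{enumerate}
\end{cor}

There are only about $2\sqrt x$ possible values of $[2\sqrt p]$ with $p\le x$. Thus \eqref{old} does not exclude that every positive integer lies in $\mathcal T$, and part (c) requires going below $\sqrt x$.

The exponent $1/6$ in the range of $\eta$ cannot be increased.

\begin{thm}\label{sharp}
Let $E$ be a non-CM elliptic curve over $\Q$, and assume GRH for $L(s,\Sym^n(E))$ for every $n\ge0$. If $1/6<\eta<1/2$, then for all sufficiently large $x$,
\[
\#\{p\le x\;:\;p\in\Ex_\eta\}\gg\frac{x^{1/4+3\eta/2}}{\log x}.
\]
In particular, both conclusions of Theorem \ref{main} fail for such $\eta$.
\end{thm}

We complement these results with two bounds that need no hypothesis. If the $j$-invariant of $E$ is $j_E=u/v$ in lowest terms, put $h(j_E)=\log\max(|u|,|v|)$.

\begin{thm}\label{uncond}
Let $x\ge2$. The following hold with absolute implied constants.
\begin{enumerate}[label=\textup{(\alph*)}]
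\item Every non-CM elliptic curve $E/\Q$ satisfies
\[
\ext(x)\ll x^{3/4}\left(1+\frac{h(j_E)}{\log x}\right).
\]
\item There is a set $\mathcal J_x\subset\Q$ with at most $\lceil4x^{5/8}\rceil$ elements such that every elliptic curve $E/\Q$ with $j_E\notin\mathcal J_x$ satisfies
\[
\ext(x)\ll x^{5/8}\left(1+\frac{h(j_E)}{\log x}\right).
\]
\end{enumerate}
\end{thm}

We now describe the methods and their origin. In \cite{RT} and \cite{DGMPT}, the sum over the zeros of each $L$-function is bounded in absolute value. This costs the logarithm of the analytic conductor once for every dyadic interval. We instead use test functions, both in $\theta_p$ and in $\log p$, which are non-negative and have non-negative Fourier transforms. The zeros can then be discarded, and the conductor is paid for only once in a whole range $x^\lambda<p\le x$. This use of positivity comes from the theory of discriminant bounds (see \cite{Odlyzko}). Indeed, \eqref{main-sum} is an analogue for the group $\mathrm{SU}(2)$ of the inequalities of Ihara \cite{Ihara} and Tsfasman and Vl\u{a}du\c{t} \cite{TV} for primes that split completely in an infinite extension.

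Theorem \ref{uncond}(a) is a direct application of the argument by which Elkies and Murty bounded the number of supersingular primes \cite{Elkies}, and we claim no novelty for that method. Class polynomials are used in related ways by Schoof \cite{Schoof} and Wang \cite{Wang}. In part (b), they are replaced by an auxiliary polynomial found by the pigeonhole principle.

These results remain far from \eqref{conj}. Even under GRH we do not obtain an exponent below $1/2$, nor the bound $o(\sqrt x)$ for every large $x$. We are also unable to show that a given non-CM curve avoids the sets $\mathcal J_x$.

\section{Extremal polynomials for the Sato-Tate measure}

In this section we construct the two trigonometric polynomials used to detect angles near the ends of $[0,\pi]$. The Chebyshev polynomials of the second kind are defined by
\begin{equation}\label{Un}
U_n(\cos\theta)=\frac{\sin((n+1)\theta)}{\sin\theta}=\sum_{j=0}^n\cos((n-2j)\theta).
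\end{equation}
We will need the following standard facts about them.

\begin{lemma}\label{cheb}
The functions $U_n(\cos\theta)$, $n\ge0$, are orthonormal for $\mu_{ST}$. They satisfy $|U_n(\cos\theta)|\le U_n(1)=n+1$, and
\[
U_aU_b=\sum_{i=0}^{\min(a,b)}U_{a+b-2i}.
\]
\end{lemma}

The first polynomial takes the place of the Beurling-Selberg majorant used in \cite{DGMPT}. The essential point is that its coefficients are non-negative.

\begin{prop}\label{kernel}
Let $M$ be a positive integer. There is a trigonometric polynomial
\[
F_M(\theta)=\sum_{\substack{0\le n\le2M\\ n\text{ even}}}c_nU_n(\cos\theta)
\]
with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $c_n\ge0$ for every $n$, and $\sum_n(n+1)c_n=1$.
\item We have $c_0\le6/M^3$.
\item For every real $\theta$, we have $F_M(\theta)\ge\max(0,\,1-M^2\sin^2\theta)$.
\end{enumerate}
\end{prop}

\begin{proof}
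Put
\[
K(\theta)=\sum_{\substack{0\le n\le M\\ n\text{ even}}}(n+1)U_n(\cos\theta),\qquad A=K(0)=\sum_{\substack{0\le n\le M\\ n\text{ even}}}(n+1)^2,\qquad F_M(\theta)=\left(\frac{K(\theta)}{A}\right)^2.
\]
By the product formula in Lemma \ref{cheb}, $F_M$ has an expansion of the stated shape with $c_n\ge0$. Evaluating at $\theta=0$ gives $\sum_n(n+1)c_n=1$, which proves (i).

By orthonormality, $c_0=A^{-2}\int K^2\,d\mu_{ST}=1/A$. If $M'\ge M-1$ is the largest even integer not exceeding $M$, then
\[
A=\frac{(M'+1)(M'+2)(M'+3)}6\ge\frac{M^3}6.
\]
This proves (ii).

Finally, for an integer $k$ with $|k|\le M/2$, we have
\[
\cos(2k\theta)=1-2\sin^2(k\theta)\ge1-2k^2\sin^2\theta\ge1-\tfrac12M^2\sin^2\theta.
\]
By \eqref{Un}, $K(\theta)/A$ is a convex combination of such cosines, so it satisfies the same lower bound. Now (iii) follows from the inequality $z^2\ge\max(0,2z-1)$, valid for all real $z$.
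\end{proof}

The second polynomial is needed only for Theorem \ref{sharp}.

\begin{prop}\label{minorant}
Let $M\ge2$ be an integer. There is a trigonometric polynomial $G_M(\theta)=\sum_{n=0}^{2M}d_nU_n(\cos\theta)$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $G_M(\theta)\le0$ for $2\pi/M\le\theta\le\pi$, and $G_M(\theta)\le2\pi^2M^2$ for all $\theta$.
\item We have $d_0\gg1/M$, and $|d_n|\ll(n+1)/M$ for every $n$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $b_k=\sin(\pi k/M)$, so that $b_0=b_M=0$, and put
\[
P(\theta)=\sum_{k=1}^{M-1}b_kU_{k-1}(\cos\theta),\qquad G_M(\theta)=\left(\cos\theta-\cos\frac{2\pi}M\right)P(\theta)^2.
\]
Then (i) holds, because $|P(\theta)|\le M^2$ and $1-\cos(2\pi/M)\le2\pi^2/M^2$.

By orthonormality, $\int P^2\,d\mu_{ST}=\sum_kb_k^2=M/2$. With the convention $U_{-1}=0$, we have $2tU_{k-1}(t)=U_k(t)+U_{k-2}(t)$, and therefore
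\[
\int_0^\pi P(\theta)^2\cos\theta\,d\mu_{ST}=\frac12\sum_{k=1}^{M-1}b_k(b_{k-1}+b_{k+1})=\frac M2\cos\frac\pi M.
\]
Hence $d_0=\frac M2\left(\cos\frac\pi M-\cos\frac{2\pi}M\right)\gg1/M$. The same two integrals give
\[
\int_0^\pi|G_M|\,d\mu_{ST}\le\int_0^\pi\left((1-\cos\theta)+\Big(1-\cos\frac{2\pi}M\Big)\right)P(\theta)^2\,d\mu_{ST}\ll\frac1M.
\]
Since $d_n=\int G_M(\theta)U_n(\cos\theta)\,d\mu_{ST}$ and $|U_n(\cos\theta)|\le n+1$, this proves (ii).
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{sharp}}

The analytic input for Theorem \ref{main} is the following one-sided estimate, which we prove in Appendix \ref{A1}. We write $\|\cdot\|$ for the norm of $L^2(\R)$, and $\delta_{n,0}$ for the Kronecker delta.

\begin{prop}\label{onesided}
Let $E/\Q$ be a non-CM elliptic curve, let $n\ge0$, and assume GRH for $L(s,\Sym^n(E))$. Let $\phi\ge0$ be a smooth function on $\R$, supported in $[0,L]$, with $\|\phi\|=1$. Put
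\[
w(u)=\int_\R\phi(v)\phi(v+u)\,dv.
\]
Then, with an absolute constant $C$,
\begin{equation}\label{eq-onesided}
\begin{split}
2\sum_{p\nmid N_E}\sum_{m\ge1}&U_n(\cos(m\theta_p))\frac{\log p}{p^{m/2}}\,w(m\log p)\\
&\le4\delta_{n,0}e^{L/2}+(n+1)\Big(\log(n+1)+\|\phi'\|^2+C\log N_E\Big).
\end{split}
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\kappa=1/4-\eta/2$, so that $\kappa>1/6$. For $p\in\Ex_\eta$ we have
\begin{equation}\label{angle}
\sin^2\theta_p=\frac{(2\sqrt p-|a_p(E)|)(2\sqrt p+|a_p(E)|)}{4p}\le p^{\eta-1/2}=p^{-2\kappa}.
\end{equation}

Let $L$, $\phi$ and $w$ be as in Proposition \ref{onesided}, and suppose that $\|\phi'\|\le1$. Take $M=\lceil e^{L/6}\rceil\le2e^{L/6}$. We multiply \eqref{eq-onesided} by the coefficient $c_n\ge0$ of Proposition \ref{kernel} and sum over the even $n\le2M$. We have $c_0e^{L/2}\le6$, $\sum_n(n+1)c_n=1$ and $\log(2M+1)\le L/6+\log5$. Since $N_E>1$, we obtain
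\begin{equation}\label{key}
2\sum_{p\nmid N_E}\sum_{m\ge1}F_M(m\theta_p)\frac{\log p}{p^{m/2}}\,w(m\log p)\le\frac L6+O(\log N_E),
\end{equation}
with an absolute implied constant. Every term on the left is non-negative.

We now choose $\phi$. Fix $0<\eps<1/2$ so small that
\begin{equation}\label{eps}
6\kappa(1-\eps)^2>1.
\end{equation}
Fix a smooth function $\beta\ge0$ supported in $[0,\eps]$ with $\|\beta\|=1$, and put
\[
\phi_0(v)=\frac{\beta(v)+\beta(v-1+\eps)}{\sqrt2},\qquad w_0(s)=\int_\R\phi_0(v)\phi_0(v+s)\,dv.
\]
Then $\phi_0$ is supported in $[0,1]$, $\|\phi_0\|=1$, and $w_0(1-\eps)\ge1/2$. By continuity, there is $\lambda=\lambda(\eps)$ with $1-\eps\le\lambda<1$ such that
\begin{equation}\label{w0}
w_0(s)\ge\frac{1-\eps}2\qquad\text{for }\lambda(1-\eps)\le s\le1-\eps.
\end{equation}
For large $x$, set
\[
L=\frac{\log x}{1-\eps},\qquad\phi(v)=L^{-1/2}\phi_0(v/L).
\]
Then $w(u)=w_0(u/L)$, and $\|\phi'\|=\|\phi_0'\|/L\le1$ once $x$ is large in terms of $\eps$.

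Let $p\in\Ex_\eta$ with $x^\lambda<p\le x$. By \eqref{w0} we have $2w(\log p)\ge1-\eps$. By \eqref{angle},
\[
M\sin\theta_p\le2x^{\frac1{6(1-\eps)}-\kappa(1-\eps)},
\]
and the exponent is negative by \eqref{eps}. Proposition \ref{kernel}(iii) therefore gives $F_M(\theta_p)\ge1-\eps$ for large $x$. We keep only the terms of \eqref{key} with $m=1$ that belong to these primes. It follows that there is $x_0\ge3$, depending only on $\eps$ and $\eta$, such that for all $x\ge x_0$,
\begin{equation}\label{block}
\sum_{\substack{x^\lambda<p\le x\\ p\in\Ex_\eta}}\frac{\log p}{\sqrt p}\le\frac{\log x}{6(1-\eps)^3}+O(\log N_E).
\end{equation}

To prove \eqref{main-sum}, fix $\eps$ in terms of $\eta$. Apply \eqref{block} with $x$ replaced by $x^{\lambda^i}$, for each $i\ge0$ such that $x^{\lambda^i}\ge x_0$. There are $O_\eta(\log\log x)$ such $i$, and the main terms form a geometric progression with sum $O_\eta(\log x)$. The primes that are not covered are less than $x_0$, and contribute $O_\eta(1)$. This gives \eqref{main-sum}.

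To prove \eqref{main-count}, let $\eps$ be any number allowed above. By \eqref{main-sum}, the number of $p\in\Ex_\eta$ with $p\le x^\lambda$ is $O_{E,\eta}(x^{\lambda/2}\log x)=o(\sqrt x)$. Each term of the sum in \eqref{block} is at least $(1-\eps)(\log x)/\sqrt x$. Hence
\[
\limsup_{x\to\infty}\frac{\#\{p\le x:p\in\Ex_\eta\}}{\sqrt x}\le\frac1{6(1-\eps)^4}.
\]
Letting $\eps\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By \eqref{main-sum} with $\eta=0$,
\[
\int_2^X\frac{\ext(x)\log x}{x^{3/2}}\,dx\le\sum_{\substack{p\le X\\ p\in\Ex_0}}\int_p^\infty\frac{\log x}{x^{3/2}}\,dx=\sum_{\substack{p\le X\\ p\in\Ex_0}}\frac{2\log p+4}{\sqrt p}\ll_E\log X,
\]
which is (a).

Let $\mathcal B$ be the set of $x$ for which the inequality in (b) fails. For every fixed $T>0$ we have $\Psi(x)\ge T$ for all large $x$, so (a) gives
\[
\limsup_{X\to\infty}\frac1{\log X}\int_{\mathcal B\cap[2,X]}\frac{dx}x\ll_E\frac1T.
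\]
As $T$ is arbitrary, this proves (b).

Finally, partial summation in \eqref{main-sum} gives $\sum_{p\le x,\,p\in\Ex_0}p^{-1/2}\ll_E\log\log x$. Every $a\in\mathcal T$ equals $[2\sqrt p]$ for some $p\in\Ex_0$, and then $\sqrt p\le a$. Taking $x=A^2$ proves (c).
\end{proof}

For the lower bound we use the two-sided estimate of Rouse and Thorner, which was extended to arbitrary conductors in \cite{DGMPT}.

\begin{prop}[{\cite[Proposition 3.5]{RT}, \cite[Proposition 3.1]{DGMPT}}]\label{RTprop}
There is a smooth function $g\ge0$, supported in $[1/2,5/2]$ and at least $1$ on $[1,2]$, with the following property. Under the hypotheses of Theorem \ref{sharp}, for all $n\ge1$ and all large $x$,
\[
\sum_{p\nmid N_E}U_n(\cos\theta_p)\,g(p/x)\log p\ll_E\sqrt x\,n\log(2n).
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{sharp}]
Put $\kappa=1/4-\eta/2$, so that now $0<\kappa<1/6$, and let $M=\lceil10x^\kappa\rceil$. Consider
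\[
S=\sum_{p\nmid N_E}G_M(\theta_p)\,g(p/x)\log p,
\]
where $G_M$ is as in Proposition \ref{minorant}. By the prime number theorem, the term $n=0$ in the expansion of $G_M$ contributes $\gg x/M$ to $S$. By Proposition \ref{RTprop}, the other terms contribute
\[
\ll_E\frac{\sqrt x}M\sum_{n=1}^{2M}n^2\log(2n)\ll\sqrt x\,M^2\log M.
\]
This is $o(x/M)$, because $3\kappa<1/2$. Hence $S\gg x/M$ for large $x$. By Proposition \ref{minorant}(i), there are therefore $\gg x/(M^3\log x)$ primes $p\le5x/2$ with $\theta_p\le2\pi/M$. Each of them satisfies
\[
2\sqrt p-a_p(E)\le\sqrt p\,\theta_p^2\le\frac{4\pi^2}{100}\sqrt p\,x^{-2\kappa}\le p^{1/2-2\kappa}=p^\eta,
\]
and so lies in $\Ex_\eta$. Since $1-3\kappa=1/4+3\eta/2$, the theorem follows on replacing $x$ by $2x/5$.
\end{proof}

\section{Proof of Theorem \ref{uncond}}

For a prime $p$, put $D_p=4p-[2\sqrt p]^2$, so that $0<D_p<4\sqrt p$. Let $\Omega_p\subseteq\F_p$ be the set of $j$-invariants of the elliptic curves over $\F_p$ with trace $\pm[2\sqrt p]$. If $p$ is extremal for $E$, then $j_E$ is $p$-integral and its reduction lies in $\Omega_p$.

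For a negative discriminant $-D$, let
\[
H_D(T)=\prod_{(a,b,c)}\left(T-j\Big(\frac{-b+i\sqrt D}{2a}\Big)\right)\in\Z[T]
\]
be the Hilbert class polynomial. The product runs over the primitive reduced positive definite forms $aX^2+bXY+cY^2$ of discriminant $-D$. Let $r(D)$ be the number of reduced positive definite forms of discriminant $-D$, primitive or not.

\begin{lemma}\label{deuring}
Every element of $\Omega_p$ is a root modulo $p$ of $\prod_fH_{D_p/f^2}(T)$, where $f$ runs over the positive integers for which $-D_p/f^2$ is a discriminant. In particular, $\#\Omega_p\le r(D_p)$.
\end{lemma}

\begin{proof}
The Frobenius endomorphism of a curve with trace $\pm[2\sqrt p]$ generates an order of discriminant $-D_p$. By Deuring's lifting theorem \cite[Chapter 13, Theorem 14]{Lang}, the curve and this endomorphism lift together to characteristic zero. The endomorphism ring of the lift contains the order of discriminant $-D_p$, so it has discriminant $-D_p/f^2$ for some $f$. The $j$-invariant of the lift is then a root of $H_{D_p/f^2}$, and we reduce modulo a prime above $p$. The product in the statement is monic of degree $r(D_p)$, which gives the last claim.
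\end{proof}

We will also use two elementary counts. First, a reduced form of discriminant $-D$ with $D\le Y$ satisfies $|b|\le a\le c$ and $3ac\le Y$. Hence $a\le\sqrt Y$, and for each $a$ there are at most $(2a+1)Y/(3a)\le Y$ such forms. Summing over these forms gives
\begin{equation}\label{forms}
\sum_{D\le Y}r(D)\le Y^{3/2},\qquad\sum_{(a,b,c)}\frac{\sqrt D}a\ll Y^{3/2}\log Y.
\end{equation}
Second, by treating the primes up to $\sqrt x$ separately, we see that the number of distinct prime factors of a non-zero integer $B$ is at most
\begin{equation}\label{omega}
\sqrt x+\frac{2\log|B|}{\log x}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{uncond}]
Put $Y=4\sqrt x$, and write $j_E=u/v$ in lowest terms.

For (a), consider the integer
\[
B=\prod_{D\le Y}v^{\deg H_D}H_D(u/v).
\]
It is non-zero because $E$ does not have complex multiplication. By Lemma \ref{deuring}, it is divisible by every extremal prime $p\le x$. In the standard fundamental domain we have $|j(\tau)|\ll e^{2\pi\operatorname{Im}\tau}$. Thus the root $\tau=(-b+i\sqrt D)/2a$ of a reduced form satisfies
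\[
\log|u-vj(\tau)|\le h(j_E)+\frac{\pi\sqrt D}a+O(1).
\]
By \eqref{forms}, $\log|B|\ll x^{3/4}(h(j_E)+\log x)$, and (a) follows from \eqref{omega}.

For (b), note that a prime $p$ is determined by the pair $([2\sqrt p],D_p)$. So each value of $D_p$ arises from at most $2\sqrt x$ primes $p\le x$. By Lemma \ref{deuring} and \eqref{forms},
\[
\sum_{p\le x}\#\Omega_p\le2\sqrt x\,Y^{3/2}=16x^{5/4}.
\]
Let $k=\lceil4x^{5/8}\rceil$. There are more than $x^{k^2}$ polynomials of degree at most $k$ with integer coefficients in $[0,x^k]$. To each of them we attach its list of values modulo $p$ at the points of $\Omega_p$, for all $p\le x$. The number of possible lists is
\[
\prod_{p\le x}p^{\#\Omega_p}\le x^{k^2},
\]
so two of the polynomials have the same list. Their difference $Q\in\Z[T]$ is non-zero, has degree at most $k$ and coefficients of absolute value at most $x^k$, and vanishes modulo $p$ on $\Omega_p$ for every $p\le x$.

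Let $\mathcal J_x$ be the set of rational roots of $Q$. It has at most $k$ elements and does not depend on $E$. If $j_E\notin\mathcal J_x$, then $B=v^kQ(u/v)$ is a non-zero integer divisible by every extremal prime $p\le x$, and
\[
\log|B|\le\log(k+1)+k\log x+k\,h(j_E).
\]
Now (b) follows from \eqref{omega}.
\end{proof}

\begin{remark*}
Some exceptional set is necessary in (b). By \cite{JP}, the $j$-invariant of a CM curve over $\Q$ belongs to $\mathcal J_x$ for all large $x$.
\end{remark*}

\appendix
\section{}

\subsection{Proof of Proposition \ref{onesided}}\label{A1}

We use the notation and the facts collected in Section \ref{A2}. The function $w$ is smooth, even and supported in $[-L,L]$. By the Cauchy-Schwarz inequality, $0\le w(u)\le w(0)=1$. Put $\hat w(t)=\int_\R w(u)e^{itu}\,du$. For real $t$ we have $\hat w(t)=|\hat\phi(t)|^2\ge0$, and Plancherel's theorem gives
\begin{equation}\label{planch}
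\frac1{2\pi}\int_\R\hat w(t)\,dt=1,\qquad\frac1{2\pi}\int_\R t^2\hat w(t)\,dt=\|\phi'\|^2.
\end{equation}

Weil's explicit formula (see \cite[Section 5.5]{IK}) states that
\begin{equation}\label{explicit}
\begin{split}
2\re\sum_{k\ge1}\frac{\Lambda_n(k)}{\sqrt k}\,w(\log k)&=\delta_{n,0}\big(\hat w(i/2)+\hat w(-i/2)\big)+w(0)\log N_{E,n}\\
&\quad+\frac1{2\pi}\int_\R2\re\frac{\gamma_n'}{\gamma_n}\Big(\frac12+it\Big)\,\hat w(t)\,dt-\sum_\rho\hat w\Big(\frac{\rho-1/2}i\Big),
\end{split}
\end{equation}
where $\rho$ runs over the zeros of the completed function $\Lambda(s,\Sym^n(E))$, with multiplicity.

Under GRH, each $(\rho-1/2)/i$ is real. The sum over $\rho$ is therefore non-negative, and we may drop it to get an upper bound. This is the only use of GRH in the proof of Theorem \ref{main}.

The polar term satisfies
\[
\hat w(i/2)+\hat w(-i/2)=2\int_{-L}^Lw(u)e^{u/2}\,du\le4e^{L/2}.
\]
The conductor term is $O((n+1)\log N_E)$, by \eqref{conductor}.

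For the gamma factor, Stirling's formula gives $\re\frac{\Gamma'}\Gamma(z)\le\log|z|+O(1)$ when $\re z\ge1/4$. By \eqref{gamma}, each $z=(1/2+\mu_{n,j}+it)/2$ satisfies $\re z\ge1/4$ and $|z|\le(n+1)(2+|t|)$. Since $\log(2+|t|)\le1+t^2$, we obtain
\[
2\re\frac{\gamma_n'}{\gamma_n}\Big(\frac12+it\Big)=\sum_{j=0}^n\left(\re\frac{\Gamma'}\Gamma\Big(\frac{1/2+\mu_{n,j}+it}2\Big)-\log\pi\right)\le(n+1)\big(\log(n+1)+t^2+O(1)\big).
\]
As $\hat w\ge0$, it follows from \eqref{planch} that the integral term in \eqref{explicit} is at most
\[
(n+1)\big(\log(n+1)+\|\phi'\|^2+O(1)\big).
\]

It remains to identify the left side of \eqref{explicit}. By \eqref{coeff}, the powers of the primes $p\nmid N_E$ give exactly the left side of \eqref{eq-onesided}. The powers of the primes $p\mid N_E$ contribute, in absolute value, at most
\[
2(n+1)\sum_{p\mid N_E}\frac{\log p}{\sqrt p-1}\ll(n+1)\log N_E.
\]
Combining these estimates proves \eqref{eq-onesided}. \qed

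\subsection{Conductors and local factors}\label{A2}

Let $E/\Q$ be a non-CM elliptic curve. Let $N_{E,n}$ be the conductor of $\Sym^n(E)$, and put
\[
\Lambda(s,\Sym^n(E))=N_{E,n}^{s/2}\,\gamma_n(s)\,L(s,\Sym^n(E)).
\]
Newton and Thorne \cite{NT} proved that $\Sym^n(E)$ is cuspidal automorphic for every $n\ge1$. Consequently $\Lambda(s,\Sym^n(E))$ is entire of order one and equals $\pm\Lambda(1-s,\Sym^n(E))$. For $n=0$ the same holds, apart from simple poles at $s=0$ and $s=1$. By GRH for $L(s,\Sym^n(E))$ we mean that all zeros of this completed function have real part $1/2$.

Write $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$ and $\Gamma_{\mathbb C}(s)=\Gamma_\R(s)\Gamma_\R(s+1)$. The gamma factor is (see \cite{MW} or \cite{RT})
\[
\gamma_n(s)=\begin{cases}\displaystyle\prod_{j=1}^{(n+1)/2}\Gamma_{\mathbb C}(s+j-\tfrac12)&\text{if $n$ is odd,}\\[4mm]
\displaystyle\Gamma_\R(s+e)\prod_{j=1}^{n/2}\Gamma_{\mathbb C}(s+j)&\text{if $n$ is even,}\end{cases}
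\]
where $e\in\{0,1\}$ and $e\equiv n/2\pmod2$. In both cases,
\begin{equation}\label{gamma}
\gamma_n(s)=\prod_{j=0}^n\Gamma_\R(s+\mu_{n,j})\qquad\text{with }0\le\mu_{n,j}\le\frac n2+1.
\end{equation}

Define $\Lambda_n(k)$ by $-\frac{L'}L(s,\Sym^n(E))=\sum_{k\ge1}\Lambda_n(k)k^{-s}$. These coefficients are supported on prime powers, and
\begin{equation}\label{coeff}
\Lambda_n(p^m)=U_n(\cos(m\theta_p))\log p\quad\text{if }p\nmid N_E,\qquad|\Lambda_n(p^m)|\le(n+1)\log p\quad\text{if }p\mid N_E.
\end{equation}
Finally, with an absolute implied constant,
\begin{equation}\label{conductor}
\log N_{E,n}\ll n\log N_E.
\end{equation}
The bound at the bad primes in \eqref{coeff} and the bound \eqref{conductor} hold for all reduction types. They follow from the local computations of Martin and Watkins \cite[Section 3]{MW}, as explained in \cite[Appendix A]{DGMPT}.

\end{document}
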